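\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Multiple steady flows past an obstacle]{Multiple steady flows past an obstacle for the three-dimensional Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gross--Pitaevskii equation in $\R^3$ has two steady flows past an arbitrary obstacle, penetrable or not, at every subsonic speed below the maximal slope of the energy--momentum curve. The first is a local minimizer of the action and the second comes from a mountain pass argument. No smallness, symmetry or semiclassical assumption is made. Compactness follows from the fact that the obstacle attracts every travelling wave from some direction.
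\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the steady flow of a superfluid past an obstacle. In the frame of the obstacle, the wave function $u:\R^3\to\mathbb C$ solves
\begin{equation}\label{P}
\left\{
\begin{array}{l}
ic\,\partial_1u+\Delta u+(1-|u|^2-V(x))u=0\quad\mbox{in }\R^3\setminus K,\\
u=0\ \mbox{ on }K,\qquad u(x)\to1\ \mbox{ as }|x|\to\infty .
\end{array}\right.
\tag{$P_c$}
\end{equation}
The speed is always subsonic, $0<c<\sqrt2$. By an \emph{obstacle} we mean a pair $(K,V)\neq(\emptyset,0)$, where $K$ is empty or the closure of a smooth bounded open set with connected complement, and $V\ge0$ is bounded with compact support.

Since the work of Frisch, Pomeau and Rica \cite{FPR}, problem \eqref{P} has been the basic model for the breakdown of superfluidity. The expected picture is due to Hakim \cite{Ha} in dimension one. It was computed in dimension two in \cite{HB,PNB}, and in dimension three in \cite{WA}. Below a critical velocity there should be two steady flows: a stable one, and one which marks the energy barrier against the nucleation of solitons or vortices.

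Rigorous results in dimension one are due to Mari\c s \cite{Ma1}. In the plane, B\'ethuel, Gravejat and Saut \cite[Section 5.2]{BGS} constructed a solution for small potentials. They left open the existence of further solutions, which would correspond to travelling waves when $V=0$. Lin and Wei \cite{LW} studied a Neumann obstacle in the limit of vanishing healing length. They found a vortex-free flow and, in the plane, a second solution. We know of no result giving a second solution in dimension greater than one outside such an asymptotic regime. We prove one here in dimension three.

\medskip

We work in the affine space
$$\HH:=\{u\in1+H^1(\R^3,\mathbb C):\ u=0\mbox{ a.e. on }K\}.$$
With $\la a,b\ra:=\operatorname{Re}(a\bar b)$, the energy and the momentum are
\begin{align*}
E(u)&:=\int_{\R^3}\frac12|\nabla u|^2+\frac14(1-|u|^2)^2+\frac12V|u|^2,\\
P(u)&:=\frac12\int_{\R^3}\la i\partial_1u,u-1\ra .
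\end{align*}
The solutions of \eqref{P} in $\HH$ are the critical points of the action $S:=E-cP$.

We write $S^0$ for the action when $K=\emptyset$ and $V=0$, and call its critical points $w\ne1$ in $1+H^1$ \emph{travelling waves}. They exist at every subsonic speed \cite{Ma2}; see also \cite{BR}, and \cite{GLQW} for the plane. The only result about them that we need is the following one.

\begin{lem}[Gravejat \cite{Gr2}]\label{decay}
Every travelling wave $w$ in $\R^3$ with $0<c<\sqrt2$ satisfies
$$|w-1|\le C(1+|x|)^{-2},\qquad |\nabla w|+\big|1-|w|^2\big|\le C(1+|x|)^{-3}.$$
\end{lem}

The action is unbounded from below. For $u\in\HH$ we define the mountain pass level
$$m(u):=\inf\Big\{\max_{t\in[0,1]}S(\gamma(t)):\ \gamma\in C([0,1],\HH),\ \gamma(0)=u,\ S(\gamma(1))<S(u)\Big\}.$$
We call $u$ \emph{metastable} if $m(u)>S(u)$. A metastable state is a local minimizer of $S$, hence a solution of \eqref{P}. The energy--momentum curve and the critical velocity are
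$$e(p):=\inf_{u\in\HH,\ P(u)=p}E(u),\qquad
c_*:=\min\Big\{\sqrt2,\ \sup_{0\le p<q}\frac{e(q)-e(p)}{q-p}\Big\}.$$
Thus a subsonic speed $c$ is below $c_*$ exactly when the least action $e(p)-cp$ at momentum $p$ is not a nonincreasing function of $p\ge0$.

Our main result reads as follows.

\begin{thm}\label{main}
For every obstacle we have $c_*>0$ and $c_*\ge\sqrt2-C_0\,e(0)^{1/3}$, where $C_0$ is a universal constant. For every $c\in(0,c_*)$, problem \eqref{P} has two solutions $u_0,u_1\in\HH$ with $S(u_0)\neq S(u_1)$. They can be chosen with the following properties.
\begin{enumerate}
\item $u_0$ is metastable and $P(u_0)\ge0$.
\item Either $S(u_1)=m(u_0)$, or $S(u_1)<S(u_0)$.
\item The equality $S(u_1)=m(u_0)$ holds for every obstacle if $c$ is small. It also holds for every $c\in(0,\sqrt2)$ if $K=\emptyset$ and $V=\lambda V_0$, with $V_0$ fixed and $\lambda>0$ small.
\end{enumerate}
If $c_*<\sqrt2$, there is at least one solution for $c=c_*$.
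\end{thm}

The second solution does not depend on the way in which the first one is found, nor on the definition of $c_*$.

\begin{thm}\label{second}
Let $0<c<\sqrt2$ and let $u_0$ be metastable with $P(u_0)\ge0$. Then
\begin{equation}\label{strict}
m(u_0)-S(u_0)<S^0(w)\quad\mbox{for every travelling wave $w$ of speed $c$},
\end{equation}
and \eqref{P} has a solution $u_1\in\HH$ with $S(u_1)=m(u_0)$ or $S(u_1)<S(u_0)$.
\end{thm}

\begin{remark}
We do not claim that \eqref{P} has no solution for $c>c_*$. Recent planar computations \cite{GVC} suggest that other branches survive there. We do not know whether the second alternative in (2) ever occurs; it cannot if $u_0$ has least action among all solutions. The planar problem is not covered, since the proofs of Propositions \ref{bound} and \ref{attract} use the dimension.
\end{remark}

There are two difficulties. The first is that $S$ does not control $\|u-1\|_2$, so that Palais--Smale sequences may be unbounded. We therefore consider
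$$S_\mu(u):=S(u)+\frac\mu2\int_{\R^3}|u-1|^2,\qquad 0\le\mu\le1,$$
and let $\mu\to0$. The scheme of finding a local minimum and a mountain pass for a perturbed functional, and of passing to the limit with a Pohozaev identity, is that of Jeanjean, Luo and Wang \cite{JLW}, which builds on \cite{LLW}. Here $\mu$ is also the parameter in Struwe's monotonicity trick \cite{St,Je}. The Pohozaev identity bounds only the derivatives transverse to the flow. To bound the rest we use the first integrals of the one-dimensional equation, an idea of Bellazzini and Ruiz \cite{BR}.

The second difficulty is that a travelling wave may escape to infinity. This is what \eqref{strict} is for. The interaction of $u_0$ with a wave centred at $y$ is dipolar and has no sign. We compute it exactly, by a product decomposition in the manner of Lassoued and Mironescu \cite{LM}. Its Fourier transform in $y$ is bounded and discontinuous at the origin, and this forces it to take negative values. The comparison of directional limits at the origin goes back to Gravejat's non-existence proof for supersonic waves \cite{Gr1}. The use of dilations to run a path through a given solution follows Jeanjean and Tanaka \cite{JT}.

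\subsection{Notations}
We write $x=(x_1,x_\perp)$ and $\nabla_\perp=(\partial_2,\partial_3)$. The canonical basis is $\mathbf e_1,\mathbf e_2,\mathbf e_3$, the norm of $L^r(\R^3)$ is $\|\cdot\|_r$, and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. Integrals are over $\R^3$. We fix $R_0$ with $K\cup\operatorname{supp}V\subset B_{R_0-1}$ and put $\kappa:=2-c^2$. To $u\in1+H^1$ we associate
\begin{gather*}
v=v_R+iv_I:=u-1,\qquad \eta:=1-|u|^2=-2v_R-|v|^2,\\
G:=\la iv,\nabla v\ra,\qquad j:=\la iu,\nabla u\ra=\nabla v_I+G .
\end{gather*}
Then $P(u)=-\frac12\int G_1=-\int v_R\,\partial_1v_I$. The perturbed action without obstacle is
$$S^0_\mu(u)=\frac12Q_\mu(v)+\int W(v),\qquad W(v):=v_R|v|^2+\frac14|v|^4,$$
where
\begin{equation}\label{coer}
\begin{split}
Q_\mu(v)&:=\int|\nabla v|^2+2v_R^2+2c\,v_R\,\partial_1v_I+\mu|v|^2\\
&\ge\Big(1-\frac c{\sqrt2}\Big)\int\big(|\nabla v|^2+2v_R^2\big).
\end{split}
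\end{equation}
A constant is \emph{uniform} if it depends only on $K$, $R_0$, an upper bound for $\|V\|_\infty$ and a positive lower bound for $\kappa$. Section 2, Lemma \ref{split} and Proposition \ref{bound} also apply when $K=\emptyset$ and $V=0$.

\section{Identities satisfied by the critical points}

In this section $u\in\HH$ is a critical point of $S_\mu$, with $0\le\mu\le1$. Thus
\begin{equation}\label{EL}
\Delta u+ic\,\partial_1u+(\eta-V)u=\mu v\quad\mbox{in }\R^3\setminus K .
\end{equation}
We set $F:=|\nabla u|^2+\eta^2+V|u|^2+\frac\mu2|v|^2$. Both $F$ and $G$ are in $L^1$.

\begin{lem}\label{local}
The functions $u$ and $\nabla u$ are bounded by uniform constants, and so is every derivative of $u$ outside $B_{R_0}$. Moreover $v\in H^2(\R^3\setminus \overline B_{R_0})$, and $v$, $\nabla v$ tend to $0$ at infinity. In the sense of distributions on $\R^3$,
\begin{equation}\label{hydro}
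(-\Delta+2+\mu)\eta=2F+2c\,j_1,\qquad \operatorname{div}j=\frac c2\partial_1\eta+\mu v_I .
\end{equation}
Consequently
\begin{gather}
(|\xi|^2+\mu)\,\hat v_I=i\Big(\xi\cdot\hat G-\frac c2\xi_1\hat\eta\Big),\label{Fv}\\
\Big(|\xi|^2+2+\mu-\frac{c^2\xi_1^2}{|\xi|^2+\mu}\Big)\hat\eta
=2\hat F+2c\Big(\hat G_1-\frac{\xi_1\,\xi\cdot\hat G}{|\xi|^2+\mu}\Big),\label{Feta}
\end{gather}
and the factor in front of $\hat\eta$ in \eqref{Feta} is at least $\kappa$.
\end{lem}

\begin{proof}
The cubic nonlinearity is subcritical. Elliptic regularity shows that $u$ is $C^1$ up to $\partial K$ and smooth outside $B_{R_0-1}$, and gives the stated behaviour at infinity.

For real $\varphi\in C_c^\infty(\R^3)$, the functions $\varphi u$ and $i\varphi u$ vanish on $K$. Testing \eqref{EL} with them gives \eqref{hydro}, since $\la v,u\ra=\frac12(|v|^2-\eta)$ and $\la v,iu\ra=v_I$. Inserting $j=\nabla v_I+G$ gives \eqref{Fv} and \eqref{Feta}.

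With $\rho=|u|^2$, the first equation in \eqref{hydro} reads
$$\tfrac12\Delta\rho=|\nabla u|^2+cj_1+\rho(\rho-1)+V\rho+\mu(\rho-\operatorname{Re}u).$$
As $|\nabla u|^2+cj_1\ge-c^2\rho/4$, the function $\rho$ is subharmonic on the bounded open set $\{\rho>3/2\}$. This set is therefore empty. The bounds on the derivatives now follow from elliptic estimates.
\end{proof}

\begin{lem}[Pohozaev identities]\label{poho}
With error terms bounded by a uniform constant,
\begin{align}
\|\nabla_\perp u\|_2^2&=2S_\mu(u)+O(1),\label{po1}\\
\|\partial_1u\|_2^2&=\|\nabla_\perp u\|_2^2+\tfrac12\|\eta\|_2^2+\mu\|v\|_2^2+O(1).\label{po2}
\end{align}
If $K=\emptyset$ and $V=0$, the error terms vanish and $\int G_2=\int G_3=0$. If in addition $u\ne1$, then
\begin{equation}\label{pos}
S^0_\mu(u)>0,\qquad P(u)>0,\qquad \|v\|_2\|v\|_4^2\ge\delta_0,
\end{equation}
where $\delta_0>0$ is uniform.
\end{lem}

\begin{proof}
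Put
\begin{gather*}
\mathcal L:=\tfrac12|\nabla u|^2+\tfrac14\eta^2+\tfrac\mu2|v|^2+\tfrac c2G_1,\\
T_{kl}:=\la\partial_ku,\partial_lu\ra+\tfrac c2\delta_{l1}G_k-\delta_{kl}\mathcal L .
\end{gather*}
We have
\begin{equation}\label{curl}
\partial_1G_k-\partial_kG_1=2\la i\partial_1u,\partial_ku\ra .
\end{equation}
Hence $\sum_l\partial_lT_{kl}=\la\partial_ku,\Delta u+ic\partial_1u+\eta u-\mu v\ra=0$ outside $B_{R_0}$.

We test this identity with $\chi(x)x_l$, where $\chi=0$ on $B_{R_0}$ and $\chi=1$ outside $B_{R_0+1}$. This is allowed because $T\in L^1$. By Lemma \ref{local} we get $\int T_{kl}=O(1)$ for all $k,l$. Without obstacle we take $\chi=1$ and get $\int T_{kl}=0$. Now $T_{22}+T_{33}$ gives \eqref{po1}, $T_{11}$ gives \eqref{po2}, and $T_{k1}-T_{1k}=\frac c2G_k$ for $k=2,3$.

Without obstacle, \eqref{po1} says that $S^0_\mu(u)=\frac12\|\nabla_\perp u\|_2^2$, or equivalently that
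$$cP(u)=\tfrac12\|\partial_1u\|_2^2+\tfrac14\|\eta\|_2^2+\tfrac\mu2\|v\|_2^2 .$$
Both quantities are positive if $v\neq0$. Finally, testing \eqref{EL} with $v$ gives $Q_\mu(v)\le3\|v_R\|_2\|v\|_4^2$. By \eqref{coer}, $\|\nabla v\|_2\le C\|v\|_4^2$. Therefore
$$\|v\|_4^4\le C\|v\|_2\|\nabla v\|_2^3\le C\|v\|_2\|v\|_4^6 .\qedhere$$
\end{proof}

\section{Palais--Smale sequences for the perturbed action}

We begin with the geometry of $S$.

\begin{lem}\label{geom}
The action is unbounded from below on $\HH$, and $e(p)$ is finite for all $p\ge0$. Moreover $e(0)=\inf_\HH E$, $e(q)\to\infty$ as $q\to\infty$, and
\begin{equation}\label{small}
e(q)\ge\sqrt2\,q-Cq^{3/2}\quad\mbox{for }0\le q\le1,
\end{equation}
with $C$ universal. In particular $c_*>0$ and $c_*\ge\sqrt2-C_0\,e(0)^{1/3}$.
\end{lem}

\begin{proof}
Fix $\ell>2\pi/c$. Let $\varphi(x_1)=e^{-2\pi ix_1/\ell}$ on $[0,\ell]$ and $\varphi=1$ elsewhere. Set
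$$z_R:=1+\min\{1,(R+1-|x_\perp|)_+\}\,(\varphi-1).$$
Then $P(z_R)=\pi^2R^2+O(R)$ and $S^0(z_R)=\pi R^2(2\pi^2/\ell-c\pi)+O(R)$. We translate $z_R$ away from $B_{R_0}$ and multiply it by a fixed element of $\HH$ equal to $1$ outside $B_{R_0}$. This shows that $\inf S=-\infty$ and $\sup P=\infty$.

If $u\in\HH$, then $|u|\in\HH$, $P(|u|)=0$ and $E(|u|)\le E(u)$. So $e(0)=\inf E$, and $P$ takes every value $p\ge0$ on the convex set $\HH$.

Since $v_R=-\frac12(\eta+|v|^2)$ and $\int v_I^2\partial_1v_I=0$, we have
$$P(u)=\frac12\int(\eta+v_R^2)\,\partial_1v_I .$$
Also $|v_R|\le\max\{|\eta|,|v|^2\}$ and $|v_R|\le|v|$, so that $v_R^4\le|\eta||v|^3+|v|^6$. The Sobolev inequality gives $\|v_R\|_4^4\le C(E^2+E^3)$, where $E=E(u)$. Thus
$$\sqrt2\,|P(u)|\le E+C(E^{3/2}+E^2).$$
This proves \eqref{small} and $e(q)\to\infty$, whence $c_*>0$. For the last claim we may assume $e(0)\le1$. We use the slope between $p=0$ and $q\in(0,1]$, which is at least $\sqrt2-Cq^{1/2}-e(0)/q$, and let $q\to e(0)^{2/3}$.
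\end{proof}

A \emph{Palais--Smale sequence} for $S_\mu$ at level $b$ is a sequence $\{u_k\}\subset\HH$ with $S_\mu(u_k)\to b$ and $S_\mu'(u_k)\to0$ in the dual of $\{\phi\in H^1:\phi=0\mbox{ on }K\}$. For $\mu>0$ we call it \emph{admissible} if
$$\mu\|u_k-1\|_2^2\le1\quad\mbox{for all }k .$$
Then $u_k-1$ is bounded in $H^1$, because $S_\mu(u)\ge\frac12\|\nabla v\|_2^2-\frac c2\|v\|_2\|\nabla v\|_2$.

\begin{lem}[A Palais--Smale sequence for the local minimum]\label{PSmin}
Assume that $0\le p<q$ and $e(p)-cp<e(q)-cq$. Put $\alpha(\mu):=\inf_{\{P\le q\}}S_\mu$. Then
$$-cq\le\alpha(0)\le e(0),\qquad \alpha(0)<e(q)-cq,\qquad \lim_{\mu\to0}\alpha(\mu)=\alpha(0).$$
For all small $\mu>0$, the functional $S_\mu$ has an admissible Palais--Smale sequence at level $\alpha(\mu)$ contained in $\{P\le q\}$.
\end{lem}

\begin{proof}
The three displayed properties follow from the definitions. Let $\mu$ be so small that $\alpha(\mu)<e(q)-cq$ and $\alpha(\mu)<\alpha(0)+\frac12$. We apply Ekeland's principle on the closed set $\{P\le q\}$. Since $S_\mu\ge e(q)-cq$ on $\{P=q\}$, the resulting minimizing sequence eventually lies in the open set $\{P<q\}$. It is therefore a Palais--Smale sequence. It is eventually admissible, since $\frac\mu2\|u_k-1\|_2^2\le S_\mu(u_k)-\alpha(0)$.
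\end{proof}

\begin{lem}[A Palais--Smale sequence for the mountain pass]\label{PSmp}
Let $u_0$ be metastable. There are $\mu_n\downarrow0$ and $b_n\to m(u_0)$ such that $S_{\mu_n}$ has an admissible Palais--Smale sequence at level $b_n$.
\end{lem}

\begin{proof}
Let $\Gamma_\mu$ be the set of paths in $\HH$ with $\gamma(0)=u_0$ and $S_\mu(\gamma(1))<S(u_0)$. Put $b(\mu):=\inf_{\Gamma_\mu}\max S_\mu\circ\gamma$. This function is nondecreasing. Every path of $\Gamma_0\neq\emptyset$ belongs to $\Gamma_\mu$ for small $\mu$, so $b(\mu)\to m(u_0)$ as $\mu\to0$.

Since $b'$ is integrable near $0$, there are points of differentiability $\mu_n\downarrow0$ with $\mu_nb'(\mu_n)\to0$. Let $\mu=\mu_n$ and $R^2:=2b'(\mu)+5$. For large $n$ we have $S_\mu(u_0)<b(\mu)$ and $\mu(R+1)^2\le1$.

For small $h>0$ choose $\gamma_h\in\Gamma_{\mu+h}\subset\Gamma_\mu$ with $\max S_{\mu+h}\circ\gamma_h\le b(\mu+h)+h$. At every point $u$ of $\gamma_h$ where $S_\mu(u)\ge b(\mu)-h$,
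$$\frac h2\|u-1\|_2^2=S_{\mu+h}(u)-S_\mu(u)\le b(\mu+h)-b(\mu)+2h\le\frac h2R^2 .$$

Suppose that there is no Palais--Smale sequence at level $b(\mu)$ in $\{\|u-1\|_2\le R+1\}$. The deformation lemma \cite[Lemma 2.3]{Wi} then gives $\ep>0$ and a continuous map $\Theta:\HH\to\HH$ such that:
\begin{itemize}
\item $S_\mu\circ\Theta\le S_\mu$, and $\Theta$ is the identity on $\{S_\mu\le S_\mu(u_0)\}$;
\item $S_\mu(\Theta(u))\le b(\mu)-\ep$ if $S_\mu(u)\le b(\mu)+\ep$ and $\|u-1\|_2\le R$.
\end{itemize}
For small $h$, the path $\Theta\circ\gamma_h$ belongs to $\Gamma_\mu$, and $S_\mu\le b(\mu)-\min\{h,\ep\}$ on it. This is a contradiction.
\end{proof}

\begin{lem}\label{split}
Let $0\le\mu\le1$ and let $\{u_k\}$ be a Palais--Smale sequence for $S_\mu$ at level $b$, with $u_k-1$ bounded in $H^1$. There are a critical point $u$ of $S_\mu$ and $l\ge0$ critical points $w^1,\dots,w^l\ne1$ of $S^0_\mu$ such that, along a subsequence,
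$$b=S_\mu(u)+\sum_{i=1}^lS^0_\mu(w^i),\qquad P(u_k)\to P(u)+\sum_{i=1}^lP(w^i).$$
The functions $u-1$ and $w^i-1$ are weak limits of translates of $u_k-1$.
\end{lem}

\begin{proof}
Let $v_k=u_k-1\rightharpoonup v$. Then $u=1+v$ is a critical point of $S_\mu$. Likewise, if $|y_k|\to\infty$ and $v_k(\cdot+y_k)\rightharpoonup\phi$, then $1+\phi$ is a critical point of $S^0_\mu$. By \eqref{pos}, the nonzero limits $\phi$ have $H^1$ norms bounded away from $0$.

Hence the profile decomposition of bounded sequences in $H^1$ \cite[Proposition 3.1]{HK} has finitely many terms. Along a subsequence,
$$v_k=v+\sum_{i=1}^l\phi^i(\cdot-y_k^i)+r_k,\qquad r_k\to0\mbox{ in }L^3\cap L^4,$$
where $\phi^i\neq0$, $|y_k^i|\to\infty$, and $|y_k^i-y_k^{i'}|\to\infty$ for $i\ne i'$. The quadratic forms $Q_\mu$ and $P$ are asymptotically additive along this decomposition. So are $\int W(v_k)$ and $\int W'(v_k)v_k$, to which $r_k$ does not contribute. Therefore
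$$o(1)=S_\mu'(u_k)(v_k-v)=\sum_{i=1}^l(S^0_\mu)'(1+\phi^i)\phi^i+Q_\mu(r_k)+o(1).$$
The sum vanishes, so $Q_\mu(r_k)\to0$. By \eqref{coer}, $P(1+r_k)\to0$ as well. The lemma follows with $w^i=1+\phi^i$.
\end{proof}

\section{Removing the perturbation}

The limit $\mu\to0$ rests on the following a priori estimate.

\begin{prop}\label{bound}
There is a uniform $\mu_0>0$ with the following property. Let $0\le\mu\le\mu_0$ and let $u$ be a critical point of $S_\mu$ with
$$S_\mu(u)\le\Lambda,\qquad\mu\|u-1\|_2^2\le1 .$$
Then $\|u-1\|_{H^1}\le C$, where $C$ is uniform except for its dependence on $\Lambda$.
\end{prop}

\begin{proof}
In this proof the constants $C$ are as in the statement.

\emph{Step 1: the solution is almost one-dimensional outside finitely many balls.}
By \eqref{po1}, $\|\nabla_\perp u\|_2\le C$. Outside $B_{R_0}$, the functions $\partial_2u$ and $\partial_3u$ solve the linearization of \eqref{EL}, whose coefficients are bounded. By the Caccioppoli inequality, $\nabla\nabla_\perp u$ is bounded in $L^2(\{|x|>R_0+1\})$. Define
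$$g:=j_1-\frac c2\eta,\qquad h:=\frac12|\partial_1u|^2-\frac14\eta^2 .$$
Outside $B_{R_0}$, equations \eqref{hydro} and \eqref{EL} give
$$\partial_1g=-\la iu,\Delta_\perp u\ra+\mu v_I,\qquad \partial_1h=\la\mu v-\Delta_\perp u,\partial_1u\ra .$$
Hence $|\nabla g|+|\nabla h|\le C(|\nabla_\perp u|+|\nabla\nabla_\perp u|+\mu|v|)$ there. Since $g,h\in L^2$, the Sobolev inequality, applied after a cutoff, gives $\|g\|_6+\|h\|_6\le C$. Thus
$$\Psi:=|\nabla_\perp u|+|\nabla\nabla_\perp u|+|g|+|h|+\mu|v|$$
has $L^6$ norm and Lipschitz constant at most $C$ on $\{|x|>R_0+1\}$.

Consequently, for every $\ep\in(0,1)$ there is a union $Z\supset B_{R_0+2}$ of $N\le C\ep^{-9}$ closed unit balls outside which $\Psi\le\ep$. Using the identity $|u|^2|\partial_1u|^2=\frac14(\partial_1\eta)^2+j_1^2$ and \eqref{hydro}, we find that outside $Z$
\begin{equation}\label{ode}
(\partial_1\eta)^2=\eta^2(\kappa-2\eta)+O(\ep),\qquad
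\partial_1^2\eta=\kappa\eta-3\eta^2+O(\ep).
\end{equation}

\emph{Step 2: given $\delta>0$, if $\ep$ is small enough, then $\{|\eta|\ge\delta\}$ lies within a bounded distance of $Z$.}
Let $|\eta(x)|\ge\delta$ and suppose that $L:=\operatorname{dist}(x,Z)\ge1/\ep$.

The nonzero bounded solutions on $\R$ of \eqref{ode} without error terms are
$$t\mapsto\frac\kappa2\operatorname{sech}^2\frac{\sqrt\kappa\,(t-t_0)}2 .$$
Those which are at least $\delta$ at $t=0$ have $|t_0|\le L_0(\delta)$. We apply Ascoli's theorem to the functions $t\mapsto\eta(x+t\mathbf e_1)$ as $\ep\to0$. It shows that for $\ep$ small, independently of $u$ and $x$, there is a point $x'$ with $|x'-x|\le L_0+1\le L/2$ in the set
$$\Sigma:=\{y\notin Z:\ \partial_1\eta(y)=0,\ \eta(y)>\kappa/4\}.$$

On $\Sigma$ we have $\eta=\kappa/2+O(\ep)$ and $\partial_1^2\eta=-\kappa^2/4+O(\ep)$ by \eqref{ode}, while $\nabla_\perp\partial_1\eta=O(\ep)$. So for small $\ep$ the set $\Sigma$ is relatively closed in $\R^3\setminus Z$, and it is locally a graph over the $x_\perp$ plane with slope at most $1$.

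For a unit vector $\omega\in\R^2$, we lift the ray $x'_\perp+s\omega$, $s\ge0$, to a curve in $\Sigma$ starting at $x'$. The lift can be continued until it reaches $Z$. It does reach $Z$, since $\eta\to0$ at infinity. As $\operatorname{dist}(x',Z)\ge L/2$, this happens at some $s\ge L/3$.

Among $N+1$ equally spaced directions there are two, $\omega$ and $\omega'$, whose lifts end in the same unit ball. Then
$$2\ge|s\omega-s'\omega'|\ge\frac L3|\omega-\omega'|\ge\frac{2L}3\sin\frac\pi{N+1},$$
which bounds $L$.

\emph{Step 3: the energy is bounded.}
We also require $\ep\le\delta^2/6$. By Step 2, the set $Z\cup\{|\eta|\ge\delta\}$ has measure at most $C(\delta)$. Outside this set,
$$|\nabla u|^2=\tfrac12\eta^2+2h+|\nabla_\perp u|^2\le\delta^2 .$$
Put $X:=\|\nabla u\|_2+\|\eta\|_2$. It follows that $\|F\|_2\le\delta X+C(\delta)$.

We write the last bracket in \eqref{Feta} as
$$\frac{\mu\,\hat G_1}{|\xi|^2+\mu}+\sum_{k=2,3}\frac{\xi_k(\xi_k\hat G_1-\xi_1\hat G_k)}{|\xi|^2+\mu}.$$
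The $L^2$ norm of the first term is at most a universal multiple of
$$\mu^{3/4}\|G\|_1\le\mu^{3/4}\|v\|_2X\le\mu^{1/4}X .$$
For the sum we use \eqref{curl} and the Sobolev inequality
\begin{equation}\label{dual}
\big\||\xi|^{-1}\hat f\big\|_2\le C\|f\|_{6/5}.
\end{equation}
They bound its $L^2$ norm by $C\|\nabla_\perp u\|_2\|\partial_1u\|_3\le CX^{2/3}$. Finally $X\le2\|\eta\|_2+C$ by \eqref{po2}. Altogether,
$$X\le\frac{C_1}\kappa\,(\delta+\mu^{1/4})X+CX^{2/3}+C(\delta),$$
with $C_1$ universal. Choosing $\delta$ and $\mu_0$ small in terms of $\kappa$, we obtain $X\le C$.

\emph{Step 4: the $L^2$ norm is bounded.}
Now $F$ is bounded in $L^1\cap L^\infty$. By \eqref{Fv} and \eqref{Feta}, $|\hat v_I|\le C|\xi|^{-1}(|\hat F|+|\hat G|)$. So \eqref{dual} gives
$$\|v_I\|_2\le C+C\|v\|_3\|\nabla v\|_2\le C+C\|v\|_2^{1/2}.$$
Also $2\|v_R\|_2\le\|\eta\|_2+\|v\|_4^2\le C+C\|v\|_2^{1/2}$. Hence $\|v\|_2\le C$.
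\end{proof}

\begin{thm}\label{limit}
Let $\mu_n\downarrow0$, $b_n\to b$ and $0<q\le\infty$. Assume that each $S_{\mu_n}$ has an admissible Palais--Smale sequence at level $b_n$ contained in $\{P\le q\}$. Then \eqref{P} has a solution $u\in\HH$ with $P(u)\le q$ such that one of the following holds:
\begin{itemize}
\item[i)] $S(u)=b$;
\item[ii)] $S(u)+S^0(w)\le b$ for some travelling wave $w$.
\end{itemize}
\end{thm}

\begin{proof}
For each $n$, Lemma \ref{split} gives critical points $u_n$ and $w_n^1,\dots,w_n^{l_n}$. By weak lower semicontinuity, $\mu_n\|u_n-1\|_2^2\le1$ and $\mu_n\|w_n^i-1\|_2^2\le1$. By \eqref{pos}, $S_{\mu_n}(u_n)\le b_n$ and $P(u_n)\le q$.

Proposition \ref{bound} shows that $u_n-1$ is bounded in $H^1$. Along a subsequence, $\{u_n\}$ is therefore a Palais--Smale sequence for $S$ at the level $b':=\lim S_{\mu_n}(u_n)$. By Lemma \ref{split} with $\mu=0$ and by \eqref{pos}, there is a solution $u$ with $P(u)\le q$ which satisfies i) or ii) with $b'$ in place of $b$. In particular $S(u)\le b'$. If $l_n=0$ for infinitely many $n$, then $b'=b$ and we are done.

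Otherwise let $w_n:=w_n^1$. We have $S^0_{\mu_n}(w_n)\le b-b'+o(1)$, so $w_n-1$ is bounded in $H^1$ by Proposition \ref{bound}. By \eqref{pos}, its $L^4$ norm is bounded away from $0$. By Lions' lemma \cite[Lemma 1.21]{Wi}, suitable translates of a subsequence converge weakly to a travelling wave $w$. By Lemma \ref{poho},
$$S^0(w)=\tfrac12\|\nabla_\perp w\|_2^2\le\liminf_{n\to\infty} S^0_{\mu_n}(w_n)\le b-b'\le b-S(u).\qedhere$$
\end{proof}

\section{Interaction between the obstacle and a travelling wave}

It remains to deal with alternative ii). In this section $\mu=0$, and a subscript indicates the function to which $\eta$, $j$, $G$ or $F$ refers. For a solution $u$ of \eqref{P} we put
$$J_u:=j_u-\frac c2\eta_u\mathbf e_1 .$$
This field is in $L^2$, and it is divergence free by \eqref{hydro}. For the functions $z$ and $w$ below, which do not see the obstacle, $F$ means $|\nabla\cdot|^2+\eta^2$, without the term in $V$.

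\begin{lem}\label{product}
Let $u\in\HH$ solve \eqref{P} and let $z\in1+H^1$ be bounded. Then $uz\in\HH$ and
\begin{equation}\label{inter}
I(z):=S(uz)-S(u)-S^0(z)=\int J_u\cdot G_z-\frac12\eta_uF_z+\frac14\eta_u^2\eta_z^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\eta_{uz}=\eta_u+\eta_z-\eta_u\eta_z$, $j_{uz}=|z|^2j_u+|u|^2j_z$, and
$$|\nabla(uz)|^2=|z|^2|\nabla u|^2+|u|^2|\nabla z|^2+\tfrac12\nabla\eta_u\cdot\nabla\eta_z+2j_u\cdot j_z .$$
Since $P(u)=\frac12\int(\partial_1\operatorname{Im}u-j_{u,1})$ and $(u-1)(z-1)\in W^{1,1}$, we also have
$$P(uz)-P(u)-P(z)=\frac12\int\eta_zj_{u,1}+\eta_uj_{z,1}.$$
Collecting terms,
\begin{align*}
I(z)={}&\frac14\int\nabla\eta_u\cdot\nabla\eta_z+2\eta_u\eta_z-2(F_u+cj_{u,1})\eta_z\\
&+\int J_u\cdot j_z-\frac12\eta_uF_z+\frac14\eta_u^2\eta_z^2 .
\end{align*}
The first line vanishes by \eqref{hydro}. In the second, $j_z$ can be replaced by $G_z$, because $J_u$ is orthogonal to $\nabla\operatorname{Im}z$.
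\end{proof}

\begin{lem}\label{sign}
Let $u\in\HH$ solve \eqref{P} with $P(u)\ge0$, and let $w$ be a travelling wave. Then the negative part of the bounded function
$$A(y):=\int J_u(x)\cdot G_w(x-y)-\frac12\eta_u(x)F_w(x-y)\,dx$$
is not integrable.
\end{lem}

\begin{proof}
We have $A\in L^2$ and
$$\hat A=\hat J_u\cdot\overline{\hat G_w}-\frac12\hat\eta_u\overline{\hat F_w},\qquad
\hat J_u=\Pi_\xi\Big(\hat G_u-\frac c2\hat\eta_u\mathbf e_1\Big),$$
where $\Pi_\xi$ is the orthogonal projection onto $\xi^\perp$. By \eqref{Feta}, $\hat A$ is bounded, and it is continuous away from the origin.

Put $M_u:=\int F_u$ and $M_w:=\int F_w$. Both are positive, since $(K,V)\ne(\emptyset,0)$ and $w\neq1$. We have $\hat G_{u,1}(0)=-2P(u)$, and $\hat G_w(0)=-2P(w)\mathbf e_1$ by Lemma \ref{poho}. As $r\to0$, equation \eqref{Feta} gives
$$\hat\eta_u(r\mathbf e_1)\to\frac{2M_u}\kappa,\qquad\hat\eta_u(r\mathbf e_2)\to M_u-2cP(u).$$
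Therefore
\begin{align*}
\hat A(r\mathbf e_1)&\to-M_uM_w/\kappa,\\
\hat A(r\mathbf e_2)&\to4P(u)P(w)-\tfrac12\big(M_u-2cP(u)\big)\big(M_w-2cP(w)\big).
\end{align*}
The second limit minus the first equals
$$\frac1{2\kappa}\big(cM_u+2\kappa P(u)\big)\big(cM_w+2\kappa P(w)\big)>0 .$$
So $\hat A$ is discontinuous at the origin, and $A\notin L^1$.

On the other hand, Plancherel's theorem gives $\int A(y)e^{-|y|^2/R^2}dy\le\|\hat A\|_\infty$ for all $R>0$. If the negative part of $A$ were integrable, monotone convergence would show that the positive part is integrable too. This is impossible.
\end{proof}

\begin{prop}\label{attract}
Under the assumptions of Lemma \ref{sign}, $m(u)<S(u)+S^0(w)$.
\end{prop}

\begin{proof}
\emph{Step 1: a path through $w$.}
Let $\tau:=S^0(w)$, $a:=\frac12\|\partial_1w\|_2^2$ and $\beta:=\frac14\|\eta_w\|_2^2$. By Lemma \ref{poho},
$$\tau=\tfrac12\|\nabla_\perp w\|_2^2=a-\beta>0,\qquad cP(w)=a+\beta .$$
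Hence $w_{s,t}(x):=w(x_1/s,x_\perp/t)$ satisfies
\begin{equation}\label{scal}
S^0(w_{s,t})=s\tau+t^2\,\frac{(1-s)(a-\beta s)}s .
\end{equation}
Fix $\sigma\in(0,1)$ with $1+\sigma<a/\beta$. For $0<s\le1+\sigma$ put
$$z_s:=w_{s,t(s)},\qquad t(s)^2:=\frac{s^2\tau}{a-\beta s}.$$
Then $z_1=w$ and
$$S^0(z_s)=\tau-\tau(s-1)^2 .$$
Since $t(s)=O(s)$, we have $z_s-1\to0$ in $H^1$ as $s\to0$, and we set $z_0:=1$.

For $s=1+\sigma$, the coefficient of $t^2$ in \eqref{scal} is negative. We continue the path by increasing $t$ until $S^0<-1$. This gives a continuous path $z_s$, $0\le s\le2$, in $1+H^1$. It is bounded in $L^\infty$, and
$$S^0(z_2)<-1,\qquad S^0(z_s)\le\tau-\tau\sigma^2\quad\mbox{for }|s-1|\ge\sigma .$$

\emph{Step 2: a path starting from $u$.}
For $y\in\R^3$ let $\gamma_y(s):=u\,z_s(\cdot-y)$. This is a continuous path in $\HH$ with $\gamma_y(0)=u$, and
$$S(\gamma_y(s))=S(u)+S^0(z_s)+I_s(y),\qquad I_s(y):=I(z_s(\cdot-y)).$$
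The families $G_{z_s}$ and $F_{z_s}$ are compact in $L^1$. The functions $J_u$ and $\eta_u$ are bounded and tend to $0$ at infinity. By \eqref{inter}, $\sup_s|I_s(y)|\to0$ as $|y|\to\infty$. So for all large $|y|$,
\begin{equation}\label{far}
S(\gamma_y(2))<S(u),\qquad \max_{|s-1|\ge\sigma}S(\gamma_y(s))<S(u)+\tau .
\end{equation}

\emph{Step 3: the choice of $y$.}
By Lemma \ref{decay} and interior estimates for the equation satisfied by $\nabla w$, we have $|\nabla^2w|\le C(1+|x|)^{-3}$. For $|s-1|\le\sigma$, it follows that $|\partial_sz_s|+|\nabla\partial_sz_s|\le C(1+|x|)^{-2}$. Hence
$$|\partial_sG_{z_s}|+|\partial_sF_{z_s}|+|\partial_s\eta_{z_s}^2|\le C(1+|x|)^{-4}.$$
By \eqref{inter}, $|I_s(y)-I_1(y)|\le|s-1|D(y)$, where
$$D:=C\,(|J_u|+|\eta_u|)*(1+|x|)^{-4}\in L^2 .$$
Since $|s-1|D-\tau(s-1)^2\le D^2/(4\tau)$, we obtain
\begin{equation}\label{near}
\max_{|s-1|\le\sigma}S(\gamma_y(s))\le S(u)+\tau+A(y)+B(y),
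\end{equation}
where
$$B(y):=\frac{D(y)^2}{4\tau}+\frac14\int\eta_u^2(x)\,\eta_w^2(x-y)\,dx .$$
The function $B$ is integrable. By Lemma \ref{sign}, the inequality $A+B\ge0$ therefore fails at points $y$ with $|y|$ arbitrarily large. For such a point, \eqref{far} and \eqref{near} give $m(u)<S(u)+\tau$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{second}]
Inequality \eqref{strict} is Proposition \ref{attract}. By Lemma \ref{PSmp}, Theorem \ref{limit} applies with $b=m(u_0)$ and $q=\infty$. Let $u_1$ be the resulting solution. In case i) we have $S(u_1)=m(u_0)$. In case ii), \eqref{strict} gives
$$S(u_1)\le m(u_0)-S^0(w)<S(u_0).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds on $c_*$ were proved in Lemma \ref{geom}. Let $0<c<c_*$ and choose $0\le p<q$ with
\begin{equation}\label{well}
e(p)-cp<e(q)-cq .
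\end{equation}
Lemma \ref{PSmin} and Theorem \ref{limit} give a solution $u_0$ with $P(u_0)\le q$ and $S(u_0)\le\alpha(0)$. Thus $u_0$ minimizes $S$ on $\{P\le q\}$.

Every path from $u_0$ to a point of smaller action crosses $\{P=q\}$. Hence $m(u_0)\ge e(q)-cq>S(u_0)$, and $u_0$ is metastable. Moreover
$$cP(u_0)=E(u_0)-\alpha(0)\ge E(u_0)-e(0)\ge0 .$$
This proves (1), and Theorem \ref{second} gives $u_1$ and (2).

To prove (3), note that the alternative $S(u_1)<S(u_0)$ implies
\begin{equation}\label{bad}
S(u_1)\le e(0)\quad\mbox{and}\quad P(u_1)>q .
\end{equation}

We first consider small speeds. By Proposition \ref{bound} with $\mu=0$, there is $q_0$ such that $P\le q_0$ for all solutions with $c\le1$ and $S\le e(0)$. Fix $q>\max\{q_0,0\}$ with $e(q)>e(0)$. For small $c$, inequality \eqref{well} holds with $p=0$, and \eqref{bad} is impossible.

Next let $c\in(0,\sqrt2)$ be fixed, $K=\emptyset$ and $V=\lambda V_0$. Then $e(0)\le\frac\lambda2\int V_0$. By \eqref{small} there is $q>0$, independent of $\lambda$, such that \eqref{well} holds with $p=0$ for all small $\lambda$. Suppose that \eqref{bad} holds along a sequence $\lambda_n\to0$. By Proposition \ref{bound}, the corresponding solutions are bounded in $1+H^1$. Along a subsequence they form a Palais--Smale sequence for $S^0$ at a level $b\le0$. By \eqref{pos}, the decomposition of Lemma \ref{split} contains no nonconstant term. So the momenta tend to $0$, which contradicts \eqref{bad}.

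Finally, assume that $c_*<\sqrt2$ and let $c_n\uparrow c_*$. The solutions $u_0$ at the speeds $c_n$ have action at most $e(0)$. By Proposition \ref{bound} they are bounded in $\HH$, and any weak limit solves \eqref{P} with $c=c_*$.
\end{proof}

\end{document}
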